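\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\wt}{\operatorname{wt}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\ty}{\mathtt{t}}

\title[Higher Samelson products in exceptional Lie groups]{Higher Samelson products in $p$-regular exceptional Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\baselineskip 16pt

\begin{abstract}
The Samelson products of any number of sphere factors of a $p$-regular exceptional Lie group are computed whenever the lower products vanish. This extends the (non)triviality theorem of Hasui, Kishimoto and Ohsita to all orders, and also gives the values of the products. The main tool is a closed formula for $\P^1$, obtained from the periods of the simple singularities.
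\end{abstract}

\maketitle

\section{Introduction and statement of the results}

Let $H$ be a connected loop space, and take $\beta_j\in\pi_{m_j-1}(H)$ for $j=1,\ldots,r$, where $r\ge 2$. The product $S^{m_1}\times\cdots\times S^{m_r}$ is obtained from its fat wedge by attaching one cell along a map $w$. The higher Whitehead product of Porter \cite{P} is the set of composites $g\circ w$, where $g$ runs over the maps from the fat wedge to $BH$ which restrict to the adjoints of the $\beta_j$. Its adjoint
$$\langle\beta_1,\ldots,\beta_r\rangle\subset\pi_{m_1+\cdots+m_r-2}(H)$$
is the Samelson product of order $r$ (cf. \cite{W}). For $r=2$ it consists of one element, the usual Samelson product up to sign. For $r>2$ it may be empty or have several elements, and it is an obstruction to the higher homotopy commutativity of $H$.

We study these products for $H=G_{(p)}$, where $G$ is a compact simply connected exceptional Lie group. Rationally, $G$ is the product of the spheres $S^{2a-1}$ with $a$ in the following set $\ty(G)$, called the type of $G$.
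\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l||l|l}
\hline
$G$&$\ty(G)$&$G$&$\ty(G)$\\\hline
$\mathrm{G}_2$&$2,6$&$\E_7$&$2,6,8,10,12,14,18$\\
$\mathrm{F}_4$&$2,6,8,12$&$\E_8$&$2,8,12,14,18,20,24,30$\\
$\E_6$&$2,5,6,8,9,12$&&\\\hline
\end{tabular}
\end{center}
Write $h$ for the largest element of $\ty(G)$. The same decomposition holds $p$-locally exactly when $p>h$, and $G$ is then called $p$-regular. In this case let $\epsilon_{2a-1}$ be a generator of $\pi_{2a-1}(G_{(p)})\cong\Z_{(p)}$ for $a\in\ty(G)$, that is, the inclusion of a sphere factor. For products of order two, the following criterion was conjectured by Kono.

\begin{theorem}
[Hasui, Kishimoto and Ohsita \cite{HKO}]
\label{HKO}
For a $p$-regular exceptional Lie group $G$ and $i,j\in\ty(G)$, we have $\langle\epsilon_{2i-1},\epsilon_{2j-1}\rangle\ne 0$ if and only if $i+j=k+p-1$ for some $k\in\ty(G)$.
\end{theorem}

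\begin{remark}
The case $k=2$ is due to Hamanaka and Kono \cite{HK}. The (non)triviality of the products of order two was later determined for $p$-regular $\mathrm{SO}(2n)$ in \cite{KT}, and for the factors of the mod $p$ decomposition of the exceptional groups without $p$-torsion in \cite{HKMO,KOT}. As for higher orders, McGibbon \cite{M} and Saumell \cite{Sa} showed that for $G$ as above, $G_{(p)}$ is a Williams $C_r$-space if and only if $p>rh$; see \cite{HKT} for a refinement. This locates the first order in which a nontrivial product occurs, but it does not say which products are nontrivial.
\end{remark}

The equation in Theorem \ref{HKO} has solutions only for $p<2h$. We prove a criterion for all orders, which gives nontrivial products at every $p>h$.

By a \emph{sequence} we mean a finite sequence $I=(i_1,\ldots,i_r)$ in $\ty(G)$, repetitions allowed, and we identify a subsequence with its set of positions. Put
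$$|I|=i_1+\cdots+i_r,\qquad\langle\epsilon_I\rangle=\langle\epsilon_{2i_1-1},\ldots,\epsilon_{2i_r-1}\rangle\subset\pi_{2|I|-2}(G_{(p)}).$$
We call $I$ \emph{critical} if $|I|=k+p-1$ for some $k\in\ty(G)$, and \emph{reduced} if no subsequence $J$ of length at least two has $|J|\in\ty(G)$. We say that \emph{the lower products of $I$ vanish} if $\langle\epsilon_J\rangle=\{0\}$ for all proper subsequences $J$ of length at least two. This is no condition when $r=2$.

\begin{theorem}
\label{main}
Let $G$ be a $p$-regular exceptional Lie group, and let $I$ be a sequence of length at least two. The lower products of $I$ vanish if and only if no proper subsequence of $I$ is critical. In this case the following hold.
\begin{enumerate}
\item If $I$ is not critical, then $\langle\epsilon_I\rangle=\{0\}$.
\item If $I$ is critical and reduced, then $\langle\epsilon_I\rangle$ consists of a single nonzero element.
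\item If $I$ is critical and not reduced, then $\langle\epsilon_I\rangle=\pi_{2|I|-2}(G_{(p)})\cong\Z/p$.
\end{enumerate}
If $I$ is reduced and has a proper critical subsequence, then $\langle\epsilon_I\rangle$ is empty.
\end{theorem}

We also compute the element in (2). The answer is expressed through the simple singularity $f(X,Y)$ of the same type as $G$. For $e\ge 2$ and an integer $N$ not divisible by $e$, define $\gamma_e(N)\in\Q$ by
$$\gamma_e(N)=1\quad(0<N<e),\qquad\gamma_e(N+e)=N\gamma_e(N).$$
We use the following data, and for $\mathrm{F}_4$ we use those of $\E_6$.
\begin{center}
\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|l|l|l|l}
\hline
$G$&$-f$&$\wt X,\wt Y$&basic monomials $X^mY^n$&$c(X^mY^n)$\\\hline
$\E_6$&$\frac13X^3+\frac14Y^4$&$4,3$&$m\le1,\ n\le2$&$\gamma_3(m+1)\gamma_4(n+1)$\\
$\E_7$&$\frac19X^3+\frac13XY^3$&$6,4$&$m\le2,\ n\le1$; and $Y^2$&$\gamma_3(n+1)\gamma_9(3m-n+2)$\\
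$\E_8$&$\frac13X^3+\frac15Y^5$&$10,6$&$m\le1,\ n\le3$&$\gamma_3(m+1)\gamma_5(n+1)$\\\hline
\end{tabular}
\end{center}
The last column defines $c(\psi)$ for every monomial $\psi$ such that $\wt\psi+1$ is prime to $h$. For $a\in\ty(G)$, let $\phi_a$ be the unique basic monomial of weight $h-a$, and put $a^*=h+2-a\in\ty(G)$. For a critical sequence $I$ with $|I|=k+p-1$, set
$$C(I)=(k-1)\,\frac{c(\phi_{k^*}\phi_I)}{c(\phi_{k^*}\phi_k)},\qquad\text{where}\quad\phi_I=\phi_{i_1}\cdots\phi_{i_r}.$$
The two monomials have weights $rh-p-1$ and $h-2$, so this is defined. On monomials of weight less than $h$ the function $c$ takes the value $1$, except that $c(Y^3)=c(Y^4)=-1$ for $\E_7$. In particular, the denominator is $\pm1$. For $\mathrm{G}_2$ we set $C(I)=k-1$. Let $\alpha_1$ denote a generator of $\pi_{2p}(S^3_{(p)})\cong\Z/p$ and also its suspensions.

\begin{theorem}
\label{value}
Let $G$ be a $p$-regular exceptional Lie group. The generators $\epsilon_{2a-1}$ and $\alpha_1$ can be chosen so that
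$$\langle\epsilon_I\rangle=\{C(I)\,\epsilon_{2k-1}\circ\alpha_1\}$$
for all $I$ as in Theorem \ref{main} (2), where $|I|=k+p-1$.
\end{theorem}

For example, in $\E_8$ at $p=31$ we have $\langle\epsilon_{39},\epsilon_{39},\epsilon_{39}\rangle=\{58\,\epsilon_{59}\circ\alpha_1\}$, while $\langle\epsilon_3,\epsilon_{23},\epsilon_{35}\rangle$ is the whole group $\Z/31$.

Suppose that $(r-1)h<p$. Then no sequence of length less than $r$ is critical. A critical sequence of length $r$ is therefore reduced, since otherwise we could shorten it by replacing a subsequence with its sum. So we obtain:

\begin{corollary}
\label{first}
Let $I$ have length $r$ with $2\le r\le\lceil p/h\rceil$. Then $\langle\epsilon_I\rangle$ consists of one element, which is nonzero if and only if $|I|=k+p-1$ for some $k\in\ty(G)$. With the generators of Theorem \ref{value}, this element is then $(k-1)\,\epsilon_{2k-1}\circ\alpha_1$, up to the sign of $C(I)$ when $G=\E_7$.
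\end{corollary}

The case $r=2$ is Theorem \ref{HKO} together with the values of the products, and our proof does not use that theorem. Theorem \ref{main} leaves out only the nonreduced sequences having a proper critical subsequence. For $|I|<2p$ their products are described by explicit polynomial equations (Lemma \ref{criterion} and Remark \ref{all}); for $|I|\ge 2p$ we do not determine them.

In \S 2 we reduce both theorems to a statement about the coefficients of $\P^1$ on $H^*(BG;\Z/p)$. We then show, for $G=\E_6,\E_7,\E_8$, that the parameters of the versal deformation of $f$ generate this ring, and we find a formula for $\P^1$ in these generators, valid for all $p>h$. In \S 3 we check for each group that the required coefficients are nonzero.

\section{Mod $p$ cohomology of $BG$}

\subsection{Reduction}

From now on $p>h$. Then
$$H^*(BG;\Z/p)=\Z/p[x_{2a}\mid a\in\ty(G)],\qquad x_{2a}\in H^{2a}(BG;\Z/p).$$
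Let $\bar\epsilon_{2a}\colon S^{2a}\to BG_{(p)}$ be the adjoint of $\epsilon_{2a-1}$. Multiplying either $x_{2a}$ or $\epsilon_{2a-1}$ by a unit, we may assume that $\bar\epsilon_{2a}^*(x_{2a})$ is the standard generator. In positive stems less than $4p-6$, the only $p$-local homotopy of an odd sphere is the group $\Z/p$ generated by $\alpha_1$ \cite[Theorem 13.4]{T}. Hence for $n<2p$,
\begin{equation}
\label{pi}
\pi_{2n-1}(BG_{(p)})=\begin{cases}\Z/p\,\{\bar\epsilon_{2k}\circ\alpha_1\}&n=k+p-1,\ k\in\ty(G),\\0&\text{otherwise.}\end{cases}
\end{equation}

Put $\partial_a=\partial/\partial x_{2a}$ and $\partial_I=\partial_{i_1}\cdots\partial_{i_r}$. If $|I|=k+p-1$, then $\partial_I\P^1x_{2k}$ is a constant. A \emph{weighting} of $I$ is a family $z$ of elements $z_J\in\Z/p$, indexed by the subsequences $J$ with $|J|\in\ty(G)$, such that $z_J=1$ when $J$ has length one. For a critical subsequence $K$ with $|K|=k+p-1$, put
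\begin{equation}
\label{Q}
Q_K(z)=\sum_\pi(\partial_{K/\pi}\P^1x_{2k})\prod_{J\in\pi}z_J.
\end{equation}
Here $\pi$ runs over the partitions of $K$ into subsequences whose sums lie in $\ty(G)$, and $K/\pi$ is the sequence of these sums. We call $z$ \emph{admissible} if $Q_K(z)=0$ for all proper critical subsequences $K$ of $I$.

The next lemma extends the criterion for order two used in \cite{KO,HK,HKO} and its converse in \cite{KT}. It is a mod $p$ analogue of the rational result of Andrews and Arkowitz \cite{AA}.

\begin{lemma}
\label{criterion}
For a suitable choice of $\alpha_1$, every sequence $I$ of length at least two with $|I|<2p$ satisfies
$$\langle\epsilon_I\rangle=\{Q_I(z)\,\epsilon_{2k-1}\circ\alpha_1\mid z\text{ is an admissible weighting of }I\},$$
where $|I|=k+p-1$ if $I$ is critical, and $Q_I(z)\,\epsilon_{2k-1}\circ\alpha_1$ is read as $0$ otherwise.
\end{lemma}

\begin{proof}
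For a subsequence $K$, let $S_K=\prod_{j\in K}S^{2i_j}$, let $S_K'$ be its fat wedge, and let $w_K$ be the attaching map of its top cell. We have $H^*(S_I;\Z/p)=\Z/p[u_1,\ldots,u_r]/(u_1^2,\ldots,u_r^2)$, and we write $u_K=\prod_{j\in K}u_j$. A weighting $z$ defines an algebra map
$$\varphi_z\colon H^*(BG;\Z/p)\to H^*(S_I;\Z/p),\qquad x_{2a}\mapsto\sum_{|J|=a}z_Ju_J,$$
and $Q_K(z)$ is the coefficient of $u_K$ in $\varphi_z(\P^1x_{2k})$. Consider maps $g$ from subcomplexes of $S_I$ to $BG_{(p)}$ which are $\bar\epsilon_{2i_j}$ on the $j$-th sphere. We say that $g$ realizes $z$ if $g^*$ is $\varphi_z$ followed by restriction. Every such $g$ realizes some weighting.

Let $K$ have length at least two, and let $g\colon S_K'\to BG_{(p)}$ realize $z$. If $K$ is not critical, then $g\circ w_K=0$ by \eqref{pi}. If $|K|=k+p-1$, then $g\circ w_K=\lambda\,\bar\epsilon_{2k}\circ\alpha_1$ for some $\lambda$, and we claim that $\lambda=Q_K(z)$. Put
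$$U=(S_K'\vee S^{2k})\cup_{w_K-\lambda\alpha_1}e^{2|K|},\qquad U'=S^{2k}\cup_{-\lambda\alpha_1}e^{2|K|}.$$
Let $\iota$ be the bottom class of $U'$. Since $\P^1$ detects $\alpha_1$, we can normalize $\alpha_1$, independently of $K$, so that $\P^1\iota$ is $\lambda$ times the top class. The map $g\vee\bar\epsilon_{2k}$ extends to $\tilde g\colon U\to BG_{(p)}$. Pinching the top cell gives $q\colon U\to S_K\vee U'$, which is the identity on $S_K'\vee S^{2k}$ and has degree one onto both top cells. As $h<|K|$, we have
$$\tilde g^*(x_{2a})=q^*(\varphi_z(x_{2a})|_{S_K}+\delta_{ak}\iota)$$
for all $a$. The class $\P^1x_{2k}$ is decomposable, and $\iota$ annihilates all classes of positive degree because $U'$ is a suspension. So $\tilde g^*(\P^1x_{2k})$ is $Q_K(z)$ times the top class of $U$. Since $\P^1$ is trivial on $S_K$, the class $\P^1\tilde g^*(x_{2k})$ is $\lambda$ times the top class. This proves the claim.

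A map defined on $S_I'$ is defined on $S_K$ for each proper subsequence $K$, so a weighting that it realizes is admissible. Conversely, an admissible $z$ can be realized on $S_I'$ cell by cell. Indeed, the obstruction to extending over the top cell of $S_K$ vanishes by the claim. If $|K|\in\ty(G)$, we then alter the extension on this cell by a multiple of $\bar\epsilon_{2|K|}$, so that the coefficient of $u_K$ in the image of $x_{2|K|}$ becomes $z_K$. The claim for $K=I$ now gives the lemma.
\end{proof}

The range of Lemma \ref{criterion} is sufficient for our purpose, by the following property of the exceptional types.

\begin{lemma}
\label{subsum}
If $|I|\ge p+h$, then $I$ has a proper critical subsequence.
\end{lemma}

\begin{proof}
A critical sequence has sum less than $p+h$, so we assume that $I$ has no critical subsequence and derive a contradiction. Put $M=\{a-1\mid a\in\ty(G)\}$. Let $\mathcal N=M+h\Z$ for $G=\E_6,\E_8$, and let $\mathcal N$ be the set of integers prime to $6$ for the other groups. In all cases $-p\in\mathcal N$ and $\mathcal N\cap[0,h)\subset M$.

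Take a maximal subsequence $J_0$, possibly empty, such that $d=|J_0|-p$ is negative and lies in $\mathcal N$. Let $I'$ be its complement. Then $d+|I'|\ge h$. By maximality and our assumption,
\begin{equation}
\label{star}
\emptyset\ne J\subset I'\ \text{ and }\ d+|J|\in\mathcal N\quad\Longrightarrow\quad d+|J|\ge h.
\end{equation}
Every entry $i$ of $I'$ has $d+i<h$. So $d+i\notin\mathcal N$, and $I'$ has at least two entries.

Let $G=\mathrm{G}_2,\mathrm{F}_4,\E_7$, and take two entries $i,i'$ of $I'$. Then $d+i$ and $d+i'$ are odd multiples of $3$. Hence $d+i+i'\in\mathcal N$, and so $d+i+i'\ge h$. Also $i,i'$ are prime to $3$, so they are at most $h-4$. Thus $4\le d+i<h-4$, which forces $G=\E_7$ and $d+i=9$. But then $J_0$ together with $i$ is critical, a contradiction.

Let $G=\E_6,\E_8$, and put $e=4,5$ respectively, so that $\frac h3+\frac he=\frac h2+1$. The set $M$ consists of the numbers $\frac h3\mu+\frac he\nu-\frac h2$ with $1\le\mu\le2$ and $1\le\nu\le e-1$. Let $(\mu,\nu)$ correspond to the element of $M$ congruent to $d$ modulo $h$. We give $J\subset I'$ the label $(m,n)$ if $\phi_J=X^mY^n$. If $J$ has length $l$, then
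\begin{equation}
\label{bound}
d+|J|\le\tfrac h3(\mu-m)+\tfrac he(\nu-n)+(l-\tfrac32)h,
\end{equation}
and the two sides are congruent modulo $h$. Call $J$ \emph{good} if $m\not\equiv\mu\pmod 3$ and $n\not\equiv\nu\pmod e$. A good $J$ has $d+|J|\in\mathcal N$.

No single entry is good, so its label has $m=\mu$ or $n=\nu$. The label of a pair of entries therefore satisfies $m>\mu$, or $n>\nu$, or both $m\ge\mu$ and $n\ge\nu$. In these three cases \eqref{bound} gives $d+|J|\le h-1$, $h-1$ and $\frac h2$ respectively. So $I'$ has at least three entries, and no pair is good by \eqref{star}. Likewise, a triple whose label has $m>\mu$ and $n>\nu$ satisfies $d+|J|\le h-1$. Such a triple is not good and is not all of $I'$.

Suppose $\mu=2$. Each entry has $n=\nu$, and since no pair is good, each entry has label $(1,\nu)$. A triple has label $(3,3\nu)$, so it is not good and there is a fourth entry. Thus $e$ divides $2\nu$, which means that $G=\E_6$, $\nu=2$, and all entries of $I'$ equal $2$. Four entries are then good, although $d+8<h$. This contradicts \eqref{star}.

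Suppose $\mu=1$. Each entry has label $(0,\nu)$ or $(1,n)$ for some $n$. Since no pair is good, $(0,\nu)$ occurs at most once, and the labels $(1,n),(1,n')$ of two entries satisfy $n+n'\equiv\nu\pmod e$; in particular $n+n'\ge\nu$. So three entries have either the labels $(0,\nu),(1,n),(1,n')$, or three equal labels $(1,n)$ with $2n\equiv\nu\pmod e$. The triple has label $(2,\nu+n+n')$ or $(3,3n)$. In both cases it is good and its label exceeds $(\mu,\nu)$ in both coordinates, a contradiction.
\end{proof}

Call a critical sequence \emph{minimal} if it has no proper critical subsequence. Our theorems follow from the next statement.

\begin{theorem}
\label{P}
Let $G$ be a $p$-regular exceptional Lie group. There are generators $x_{2a}$ of $H^*(BG;\Z/p)$ and a unit $\kappa\in\Z/p$ such that
$$\partial_I\P^1x_{2k}=\kappa\,C(I)\ne0$$
for every reduced minimal critical sequence $I$, where $|I|=k+p-1$.
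\end{theorem}

\begin{proof}[Proof of Theorems \ref{main} and \ref{value}, assuming Theorem \ref{P}]
Rescaling the $x_{2a}$ does not affect the nonvanishing in Theorem \ref{P}, so we may combine it with Lemma \ref{criterion} for any choice of the $\epsilon_{2a-1}$.

Suppose that $I$ has no proper critical subsequence. Then $|I|<p+h<2p$ by Lemma \ref{subsum}, and every weighting is admissible. This gives (1). If $I$ is critical and reduced, then $Q_I$ is the constant $\partial_I\P^1x_{2k}$, which gives (2). It also gives Theorem \ref{value}, if we rescale the $\epsilon_{2a-1}$ instead of the $x_{2a}$ and replace $\alpha_1$ with $\kappa\alpha_1$.

If $I$ is critical and not reduced, take a partition $\pi$ of $I$ as in \eqref{Q} with the fewest blocks. It has a block of length at least two, and $I/\pi$ is a reduced minimal critical sequence. Distinct partitions give distinct monomials in the variables $z_J$ with $J$ of length at least two. So $Q_I$ is a nonconstant polynomial by Theorem \ref{P}. As it has degree at most one in each variable, it takes every value in $\Z/p$. This gives (3).

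By (1), the lower products vanish if no proper subsequence is critical. Otherwise there is a proper minimal critical subsequence $K$. It has length at least two, and $\langle\epsilon_K\rangle\ne\{0\}$ by (2) and (3). If moreover $I$ is reduced, then so is $K$. Hence $0\notin\langle\epsilon_K\rangle$, and $\langle\epsilon_I\rangle$ is empty.
\end{proof}

It remains to prove Theorem \ref{P}.

\subsection{Generators}

In the rest of this section $G=\E_\ell$ with $\ell=6,7,8$. Let $T$ be a maximal torus, $W$ the Weyl group, $\Phi$ the set of roots, and $V=H_2(BT;\CC)$. A basis $\xi_1,\ldots,\xi_\ell$ of $H^2(BT;\Z)$ gives coordinates on $V$, and degree now means polynomial degree. The reflecting hyperplanes are called mirrors; $W$ permutes them transitively. Since $p$ does not divide $|W|$, we have
$$H^*(BG;\Z_{(p)})=\Z_{(p)}[\xi]^W=\Z_{(p)}[y_a\mid a\in\ty(G)],\qquad\deg y_a=a.$$
We shall replace the $y_a$ with the parameters of the deformation
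$$F=f+\sum_{a\in\ty(G)}s_a\phi_a,\qquad\wt s_a=a.$$

Modulo $p$, the partial derivatives $f_X,f_Y$ form a regular sequence, and the $\phi_a$ form a basis of the quotient. Hence the graded algebra
$$A=\Z_{(p)}[s][X,Y]/(F_X,F_Y)$$
is free over $\Z_{(p)}[s]$ with basis $\{\phi_a\}$. Let $\Delta\in\Z_{(p)}[s]$ be the determinant of multiplication by $F$ on $A$. It has weight $\ell h=|\Phi|$ and is monic of degree $\ell$ in $s_h$. The surface $\Sigma_s=\{F+Z^2=0\}\subset\CC^3$ is singular exactly when $\Delta(s)=0$. Let $o\in\CC^\ell$ be the point with $s_h=1$ and all other coordinates zero, so that $\Delta(o)=1$.

For $\psi\in\CC[X,Y]$, let $\Pi_\psi(s)$ be the cohomology class of the holomorphic $2$-form
$$\psi\,\frac{dX\wedge dY\wedge dZ}{d(F+Z^2)}$$
on $\Sigma_s$, transported to $H^2(\Sigma_o;\CC)$. This is a multivalued holomorphic function on $\{\Delta\ne0\}$. Since $\wt X+\wt Y=\frac h2+1$, it is homogeneous of weight $\wt\psi+1$ if $\psi$ is homogeneous. We use the following classical theorem.

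\begin{theorem}
[Looijenga \cite{L2}; cf. Brieskorn \cite{B}]
\label{period}
There is a linear isomorphism $H^2(\Sigma_o;\CC)\cong V$ taking the monodromy group to $W$, under which $\Pi_1$ induces an isomorphism $\CC^\ell\to V/W$. It maps $\{\Delta=0\}$ onto the image of the mirrors.
\end{theorem}

We are free to multiply this linear isomorphism by a scalar. By the theorem, the $s_a$ become generators of $\CC[V]^W$ of degree $a$. Each $\Pi_\psi$ becomes a single-valued $W$-equivariant map from the complement of the mirrors to $V$, and $\Pi_1$ is the identity. Let $v\in V$ be the point over $o$ given by the initial branch of $\Pi_1$. Comparing zeros and degrees, we get
\begin{equation}
\label{Delta}
\Delta=\prod_{\beta\in\Phi}\frac{\beta}{\beta(v)}.
\end{equation}
We write $\partial_a=\partial/\partial s_a$, and put
$$v_a=(\partial_a\Pi_1)(v),\qquad\lambda_a=\frac{h+1-a}{h}\in\Z_{(p)}^\times.$$
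The $v_a$ form a basis of $V$. Let $t_a$ be the dual coordinates, and let $D=\det(\partial s_a/\partial t_b)$. Then $D(v)=1$, and $D$ is proportional to the product of the positive roots, so $D^2=\Delta$.

We first compute the Taylor coefficients of the periods at $v$. Expansions of this kind were studied by Noumi \cite{N}.

\begin{lemma}
\label{Taylor}
We have $v_a=\lambda_a\Pi_{\phi_a}(v)$, and in particular $v=hv_h$. For $a\in\ty(G)$ and any sequence $I$, the vector $(\partial_I\Pi_{\phi_a})(v)$ is a $\Z_{(p)}$-linear combination of the $v_b$. If $|I|+a-1$ is prime to $h$, and $|I|+a=b+qh$ with $b\in\ty(G)$ and $q\ge0$, then
$$(\partial_I\Pi_{\phi_a})(v)=c(\phi_a\phi_I)\,\lambda_b(\lambda_b-1)\cdots(\lambda_b-q+1)\,\Pi_{\phi_b}(v).$$
\end{lemma}

\begin{proof}
Up to a constant factor, the value of $\Pi_\psi$ on a cycle is the integral of $\psi\,dX\wedge dY\wedge dZ/(F+Z^2)$ over a tube around the cycle, and the tube can be kept fixed when $s$ varies slightly. Differentiating under the integral sign gives
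\begin{equation}
\label{GM}
\partial_a\Pi_\psi=\partial_h\Pi_{\phi_a\psi}.
\end{equation}
On the $s_h$-axis, Stokes' theorem gives $\Pi_{\psi_X}+\partial_h\Pi_{\psi f_X}=0$, and similarly for $Y$.

For homogeneous $\psi$, put $\lambda=(\wt\psi+1)/h$ and $[\psi]=\Gamma(\lambda+1)\Pi_\psi(v)$. On the $s_h$-axis we have $\Pi_\psi=s_h^\lambda\,\Pi_\psi(v)$. So the above identities yield
\begin{equation}
\label{Gamma}
(\partial_I\Pi_{\phi_a})(v)=\frac{[\phi_a\phi_I]}{\Gamma(\lambda_a+1-|I|/h)}
\end{equation}
and $[\psi_X]+[\psi f_X]=[\psi_Y]+[\psi f_Y]=0$. The first assertion is \eqref{Gamma} for $\Pi_{\phi_h}=\Pi_1$ and a sequence of length one.

For $\E_6$ and $\E_8$, with $e=4$ and $5$, the relations read
$$[X^{m+3}Y^n]=(m+1)[X^mY^n],\qquad[X^mY^{n+e}]=(n+1)[X^mY^n]$$
and $[X^2Y^n]=[X^mY^{e-1}]=0$ for $m,n\ge0$. For $\E_7$ they read
\begin{gather*}
[X^{m+1}Y^{n+3}]=(n+1)[X^mY^n],\qquad[Y^{n+3}]=-[X^2Y^n],\\
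[X^{m+3}Y^n]=(3m-n+2)[X^mY^n]
\end{gather*}
and $[X^{m+1}Y^2]=0$. Lowering first the exponent of $Y$ and then that of $X$, we see that for any monomial $\psi$, the vector $[\psi]$ is zero or an integer multiple of $[\phi_b]$, where $\wt\phi_b\equiv\wt\psi\pmod h$.

If $\wt\psi+1$ is prime to $h$, then the relations with zero on the right never apply. The function $c$ satisfies the other relations by the definition of $\gamma_e$, and $c(\phi_b)=1$. Hence $[\psi]=c(\psi)[\phi_b]$ in this case. Finally, if $|I|+a=b+qh$, then the denominator in \eqref{Gamma} is $\Gamma(\lambda_b+1-q)$. The remaining assertions follow.
\end{proof}

\begin{lemma}
\label{polynomial}
Each $\Pi_{\phi_a}$ is a polynomial map $V\to V$ of degree $h+1-a$. Its components in the basis $\{v_b\}$ belong to $\Z_{(p)}[t]$, and so do the $s_a$.
\end{lemma}

\begin{proof}
By Cramer's rule the vector fields $D\partial_a$ are polynomial. So $D\partial_h\Pi_{\phi_a}=D\partial_a\Pi_1$ is polynomial, where we used \eqref{GM}. An invariant which vanishes on a mirror is divisible by $\Delta$. Hence $2D\partial_hD=\partial_h\Delta$ does not vanish identically on any mirror, that is, $D\partial_h$ is transverse to each mirror at a generic point. Integrating along this vector field, we extend $\Pi_{\phi_a}$ holomorphically outside a set of codimension two, and hence to all of $V$. Being homogeneous, it is polynomial.

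By Lemma \ref{Taylor}, the Taylor series of $\Pi_{\phi_a}$ in $s-o$ has coefficients in $\Z_{(p)}$ in all orders less than $p$. This applies to $\Pi_1=(t_b)$, whose linear part is the identity. So the same holds for the inverse series, which expresses $s$ in $t-t(v)$, and then for $\Pi_{\phi_a}$ as a series in $t-t(v)$. These series are polynomials of degree at most $h<p$, and $t(v)$ is integral.
\end{proof}

Explicit expressions over $\Q$ for deformation parameters as Weyl group invariants are known; see \cite{KM}. We need to know that they generate at the prime $p$, and we prove this without using such expressions.

Fix a valuation ring $\OO$ of $\CC$ with $\OO\cap\Q=\Z_{(p)}$, and let $\Bbbk$ be its residue field. It is algebraically closed of characteristic $p$.

\begin{proposition}
\label{generators}
The isomorphism in Theorem \ref{period} can be scaled so that
$$\OO[\xi]=\OO[t]\quad\text{and}\quad H^*(BG;\Z_{(p)})=\Z_{(p)}[s_a\mid a\in\ty(G)].$$
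\end{proposition}

\begin{proof}
We first scale it so that $v$ lies in $H_2(BT;\OO)$ and its reduction $\bar v$ over $\Bbbk$ is nonzero.

\emph{Step 1: $\beta(v)$ is a unit for every root $\beta$.} We argue as in Springer's theory of regular elements \cite{Sp}. Let $\zeta$ be a primitive $h$-th root of unity. Since $s(\zeta v)=s(v)$, there is $w\in W$ with $wv=\zeta v$. If $\beta(v)$ is not a unit, then the reflection $r_\beta$ fixes $\bar v$, so $w'=wr_\beta$ satisfies $w'\bar v=\zeta\bar v$. As $h$ and the order of $w'$ are prime to $p$, there is a nonzero $v'\in V$ with $w'v'=\zeta v'$. Then $s_a(v')=0$ for $a<h$, so a multiple of $v'$ lies in the orbit of $v$. The stabilizer of $v$ is trivial, so $w'$ is conjugate to $w$. This contradicts $\det w'=-\det w$.

\emph{Step 2: $\OO[\xi]\subset\OO[t]$ and $\OO[y]\subset\OO[s]$.} By Lemma \ref{polynomial}, $\Delta\in\OO[t]$. In each factor of \eqref{Delta} the coefficient of $t_h$ is the unit $1/h$. So every factor lies in $\OO[t]$ by Gauss's lemma, and so does every root by Step 1. The roots span $H^2(BT;\Z_{(p)})$, which gives the first inclusion. Since $D(v)=1$, the reductions of the $s_a$ in $\Bbbk[t]$ are algebraically independent. Therefore
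\begin{equation}
\label{saturated}
\CC[s]\cap\OO[t]=\OO[s],
\end{equation}
which gives the second inclusion.

\emph{Step 3: both inclusions are equalities.} We use the independence of the critical values of $F$, as in the study of the Lyashko--Looijenga map \cite{L1}. Both $X$ and $Y$ are basic monomials, and the equations $F_X=F_Y=0$ can be solved for their coefficients in $F$. So $A\otimes\Bbbk$ is a polynomial ring. Its fraction field has degree $\ell<p$ over $\Bbbk(s)$, and hence has $\ell$ distinct embeddings $\iota_1,\ldots,\iota_\ell$ into a separable closure of $\Bbbk(s)$. As $F_X=F_Y=0$, the elements $F_n=\iota_n(F)$ satisfy $\partial_aF_n=\iota_n(\phi_a)$. This matrix is invertible by separability, so $F_1,\ldots,F_\ell$ are algebraically independent over $\Bbbk$.

By Step 1 and \eqref{Delta}, we have $\Delta\in\OO[\xi]^W=\OO[y]$. By Step 2, the substitution $s_h\mapsto s_h+\tau$ fixes $y_a$ for $a<h$ and adds an $\OO$-multiple of $\tau$ to $y_h$. So the coefficients of $\Delta(s+\tau o)$ as a polynomial in $\tau$ lie in $\OO[y]$. Over $\Bbbk$ this polynomial is $\prod_n(\tau+F_n)$. Thus the image of $\Bbbk[y]\to\Bbbk[s]$ has transcendence degree $\ell$, and this map is injective. It is bijective by counting dimensions in each degree, so $\OO[y]=\OO[s]$ by Nakayama's lemma.

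Now both factors in $1=D(v)=\det(\partial s/\partial\xi)(v)\cdot\det(\partial\xi/\partial t)$ lie in $\OO$. So they are units, and $\OO[\xi]=\OO[t]$.

\emph{Step 4: rationality.} Scaling further by a unit of $\OO$ preserves these equalities, and multiplies each $s_a$ by the $a$-th power of a unit. By Step 3, $s_2$ is a unit multiple of $y_2$, and for $\E_6$, $s_5$ is a unit multiple of $y_5$. So we may assume $s_2=y_2$ for $\E_7,\E_8$, and $s_5/s_2^2=y_5/y_2^2$ for $\E_6$.

Let a field automorphism $\sigma$ of $\CC$ act on $\CC[\xi]$ through the coefficients, and define $g\in\mathrm{GL}(V)$ by $t_a\circ g=t_a^\sigma$. Since $s_a\in\Q[t]$, we have $s_a\circ g=s_a^\sigma$. So $g$ preserves the ring of invariants, and hence normalizes $W$. Then a scalar multiple of $g$ is orthogonal and permutes the mirrors. It permutes the roots, since they all have the same length. The automorphism group of $\Phi$ is $\pm W$, so $g\in\rho W$ for a scalar $\rho$, and $s_a^\sigma=\rho^as_a$.

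Our normalization gives $\rho=1$ for $\E_6$. It gives $\rho^2=1$ for $\E_7$ and $\E_8$, where all $a$ are even. Thus $s_a$ is fixed by every $\sigma$, and $s_a\in\Q[y]\cap\OO[y]=\Z_{(p)}[y]$. The coefficient of $y_a$ in $s_a$ is a unit by Step 3, which completes the proof.
\end{proof}

From now on we use this scaling, and let $x_{2a}$ be the mod $p$ reduction of $s_a$. The two meanings of $\partial_a$ then agree.

\subsection{Calculation of $\P^1x_{2k}$}

The operation $\P^1$ is a vector field whose coefficients are $p$-th powers, so they behave as constants under differentiation. This lets us read off $\P^1$ from the Taylor coefficients of the periods. The general principle that periods give polynomial solutions of their differential equations modulo $p$ is familiar from the Hasse invariant; see also \cite{SV}.

\begin{proposition}
\label{Wu}
Let $G=\E_6,\E_7,\E_8$ and $p>h$. There is a unit $\kappa\in\Z/p$ such that for all $k\in\ty(G)$,
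$$\P^1x_{2k}\equiv\kappa\sum_\nu C(I_\nu)\prod_{a\in\ty(G)}\frac{x_{2a}^{\nu_a}}{\nu_a!}\mod(\P^1x_{2j}\mid j\in\ty(G),\ j<k).$$
Here $\nu$ runs over the families of nonnegative integers with $\sum_aa\nu_a=k+p-1$, and $I_\nu$ is a sequence in which each $a$ occurs $\nu_a$ times.
\end{proposition}

\begin{proof}
Note that $\nu_a<p$, since $k+p-1<2p$. Let $B$ be the $W$-invariant symmetric bilinear form on $V$ with $B(\Pi_1,\Pi_1)=2s_2$. Differentiating this identity once and twice, we get
$$B(v_2,v)=1,\qquad B(v_k,v_{k^*})=-B((\partial_k\partial_{k^*}\Pi_1)(v),v).$$
Lemma \ref{Taylor} with $a=h$ and $b=q=2$ gives $(\partial_k\partial_{k^*}\Pi_1)(v)=-c(\phi_{k^*}\phi_k)v_2/h$. Hence $B(v_k,v_{k^*})=c(\phi_{k^*}\phi_k)/h$.

By Lemma \ref{polynomial}, $B(\Pi_{\phi_{k^*}},-)$ is an invariant $1$-form on $V$ whose coefficients lie in $\OO[t]$ and have degree $k-1$. Invariant polynomial $1$-forms are generated over $\CC[s]$ by the $ds_j$ \cite{So}, so
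\begin{equation}
\label{form}
B(\Pi_{\phi_{k^*}},-)=\sum_{j\le k}g_j\,ds_j
\end{equation}
with $g_j\in\CC[s]$ of degree $k-j$. Evaluating on $D\partial_j$ shows that $Dg_j\in\OO[t]$. So $g_j\in\OO[s]$ by Gauss's lemma and \eqref{saturated}. Evaluating on $v_k$ at the point $v$ gives
\begin{equation}
\label{gk}
g_k=\frac{B(v_{k^*},v_k)}{\lambda_{k^*}}=\frac{c(\phi_{k^*}\phi_k)}{k-1},
\end{equation}
which is a unit.

We now reduce to $\Bbbk$, using $\OO[\xi]=\OO[t]$. The $\Bbbk$-linear extension of $\P^1$ to $H^*(BT;\Bbbk)=\Bbbk[\xi]$ is differentiation along the vector field $\theta=(\xi_1^p,\ldots,\xi_\ell^p)$. Evaluating \eqref{form} on $\theta$, we get
\begin{equation}
\label{R}
R_k:=B(\Pi_{\phi_{k^*}},\theta)=\sum_{j\le k}g_j\,\P^1x_{2j}.
\end{equation}
This is a polynomial in the $x_{2a}$, of degree $k+p-1$ in $\xi$. The derivations $\partial_a$ preserve $\OO[\xi][1/D]$, so they act on $\Bbbk[\xi][1/D]$, where they kill the components of $\theta$. Therefore
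$$\partial_IR_k=B(\partial_I\Pi_{\phi_{k^*}},\theta).$$

If $|I|=k+p-1$, the left side is a constant, which we compute by evaluating at $\bar v$. We have $|I|+k^*=h+p+1$. So the last formula of Lemma \ref{Taylor} applies, with $b$ and $q$ independent of $I$ and $k$. It gives $\partial_IR_k=\kappa\,c(\phi_{k^*}\phi_I)$, where
$$\kappa=\lambda_b(\lambda_b-1)\cdots(\lambda_b-q+1)\,B(\Pi_{\phi_b}(\bar v),\theta(\bar v))\in\Bbbk.$$
Since all $\nu_a$ are less than $p$, it follows that
\begin{equation}
\label{R2}
R_k=\kappa\sum_\nu c(\phi_{k^*}\phi_{I_\nu})\prod_a\frac{x_{2a}^{\nu_a}}{\nu_a!}.
\end{equation}

For $k=2$ we have $R_2=\P^1x_4=\sum_{m,n}B_{mn}\xi_m\xi_n^p$, where $(B_{mn})$ is the matrix of $B$. This is nonzero and defined over $\Z/p$. The values of $c$ are integers by the proof of Lemma \ref{Taylor}, so $\kappa$ is a unit of $\Z/p$. Now \eqref{gk}, \eqref{R} and \eqref{R2} give the required congruence over $\Bbbk$, and hence over $\Z/p$.
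\end{proof}

\begin{corollary}
\label{coefficient}
If $I$ is a minimal critical sequence with $|I|=k+p-1$, then $\partial_I\P^1x_{2k}=\kappa\,C(I)$.
\end{corollary}

\begin{proof}
A monomial occurring in a multiple of $\P^1x_{2j}$ has a factor of degree $j+p-1$. By minimality, $x_{2i_1}\cdots x_{2i_r}$ has no such factor for $j<k$.
\end{proof}

\begin{remark}
\label{all}
In Lemma \ref{criterion} we may replace every $Q_K$ with the explicit polynomial
$$\kappa\sum_\pi C(K/\pi)\prod_{J\in\pi}z_J.$$
Indeed, applying $\varphi_z$ to Proposition \ref{Wu} shows that the difference lies in the ideal generated by the $Q_{K'}$ for the proper critical subsequences $K'$ of $K$. The corresponding formulas for $\P^1$ in the cases of $\mathrm{F}_4$ and $\mathrm{G}_2$ are given in \S 3.3 and \S 3.4.
\end{remark}

\section{Proof of Theorem \ref{P}}

For $G=\E_6,\E_7,\E_8$, Corollary \ref{coefficient} leaves us to show that $c(\phi_{k^*}\phi_I)$ is prime to $p$. We do this for every critical $I$. Let $I$ have length $r$ and $|I|=k+p-1$, and write
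$$\phi_{k^*}\phi_I=X^mY^n.$$
Since $2r\le|I|\le2p-2$, this is a product of at most $p$ basic monomials. Moreover,
\begin{equation}
\label{weight}
m\wt X+n\wt Y+1\equiv-p\pmod h.
\end{equation}

\begin{lemma}
\label{unit}
Let $e$ be prime to $p$, and let $0<j<e$. If $N\equiv jp\pmod e$ and $(j-e)p<N<jp+e$, then $\gamma_e(N)$ is a unit of $\Z_{(p)}$.
\end{lemma}

\begin{proof}
If $N>0$, then $\gamma_e(N)$ is the product of the positive terms among $N-e,N-2e,\ldots$. If $N<0$, then its inverse is the product of the negative terms among $N,N+e,\ldots$. All these factors are congruent to $jp$ modulo $e$ and lie strictly between $(j-e)p$ and $jp$. No multiple of $p$ has both properties.
\end{proof}

\subsection{The case of $\E_8$}

We have $m\le p$ and $n\le3p$. By \eqref{weight}, $10m+6n+1\equiv-p\pmod{30}$, so
$$m+1\equiv2p\pmod3,\qquad n+1\equiv4p\pmod5.$$
Hence $\gamma_3(m+1)$ and $\gamma_5(n+1)$ are units by Lemma \ref{unit}.

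\subsection{The case of $\E_7$}

We have $m\le2p$ and $n\le2p$. By \eqref{weight}, $6m+4n+1\equiv-p\pmod{18}$, so
$$n+1\equiv2p\pmod3,\qquad3m-n+2\equiv2(6m+4n+1)\equiv7p\pmod9.$$
Since $0<n+1<2p+3$ and $-2p<3m-n+2<7p$, both $\gamma_3(n+1)$ and $\gamma_9(3m-n+2)$ are units by Lemma \ref{unit}.

\subsection{The cases of $\E_6$ and $\mathrm{F}_4$}

For $\E_6$ we have $m\le p$ and $n\le2p$. By \eqref{weight}, $4m+3n+1\equiv-p\pmod{12}$. So $n$ is even, and
$$m+1\equiv2p\pmod3,\qquad n+1\equiv3n+1\equiv3p\pmod4.$$
Hence $\gamma_3(m+1)$ and $\gamma_4(n+1)$ are units by Lemma \ref{unit}.

Both $\mathrm{F}_4$ and $\E_6$ have $h=12$, and the inclusion $\mathrm{F}_4\to\E_6$ induces a surjection $H^*(B\E_6;\Z/p)\to H^*(B\mathrm{F}_4;\Z/p)$; see \cite[\S 3.3]{HKO}. It kills $x_{10}$ and $x_{18}$ for degree reasons, so the images of the other four generators generate the target. With these generators, Proposition \ref{Wu} and Corollary \ref{coefficient} pass to $\mathrm{F}_4$. The numbers $C(I)$ are those of $\E_6$, which are units.

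\subsection{The case of $\mathrm{G}_2$}

Here the formula for $\P^1$ can be found directly. Let $\omega$ be a primitive cube root of unity in an algebraic closure of $\Z/p$. For a suitable basis $\xi_1,\xi_2$ of $H^2(BT;\Z)$, put $\eta_1=\xi_1+\omega\xi_2$ and $\eta_2=\xi_1+\omega^2\xi_2$. The Weyl group is generated by $(\eta_1,\eta_2)\mapsto(-\omega\eta_1,-\omega^2\eta_2)$ and the exchange of $\eta_1$ and $\eta_2$. So we may take
$$x_4=\eta_1\eta_2,\qquad x_{12}=\eta_1^6+\eta_2^6,$$
both of which are defined over $\Z/p$. Put $N_n=\eta_1^{6n}+\eta_2^{6n}$. Then $N_n\equiv x_{12}^n\mod(x_4^6)$. A sequence is reduced exactly when $2$ occurs in it at most twice. We write $6^{[n]}$ for $n$ entries equal to $6$.

Suppose $p=6n+1$. Then $\P^1\eta_i=\eta_i^p$, so
$$\P^1x_4=x_4N_n,\qquad\P^1x_{12}=6N_{n+1}.$$
Up to order, the reduced critical sequences are $(2,6^{[n]})$ with $k=2$ and $(6^{[n+1]})$ with $k=6$. The corresponding values of $\partial_I\P^1x_{2k}$ are $n!$ and $6(n+1)!\equiv5\cdot n!$.

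Suppose $p=6n-1$. Then $\P^1\eta_1=\eta_2^p$ and $\P^1\eta_2=\eta_1^p$, so
$$\P^1x_4=N_n,\qquad\P^1x_{12}=6x_4^5N_{n-1}.$$
The reduced critical sequences are $(6^{[n]})$ with $k=2$ and $(2,2,6^{[n]})$ with $k=6$. Only the first is minimal, and for it $\partial_I\P^1x_4=n!$.

In both cases $\partial_I\P^1x_{2k}=\kappa(k-1)\ne0$ with $\kappa=n!$. This completes the proof of Theorem \ref{P}.

\end{document}
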